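\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{\epsilon_p}
\def\Tr{{\rm Tr}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cA{{\mathcal A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\def\bproof{\noindent\textbf{Proof}: }
\def\eproof{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large \bf Non-Weakly Regular Bent Functions\\[.3em] with Prescribed Fourier Spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The normalized Fourier transform of a $p$-ary bent function takes at most $2p$
values. For every odd prime $p$ we determine the proportions in which these values
can occur as the dimension grows. They form an explicit $p$-dimensional polytope,
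which depends only on $p$ and on the parity of the dimension. The construction of
\c Ce\c smelio\u glu, McGuire and Meidl, like every construction with a bent dual,
reaches only one line segment in this polytope. In the interior of the polytope we
prescribe the multiplicities exactly, in all large dimensions, subject to a
congruence whose modulus depends only on $p$. It follows that in even dimension the
dual of a bent function can be almost constant. In odd dimension it takes no value
on more than a fraction $2/p$ of the space, and this is asymptotically sharp.

{\it Keywords:} Bent function, Non-weakly regular, Dual, Fourier spectrum, Value distribution.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, $\e=e^{2\pi i/p}$, and $\eta$ is the quadratic
character of $\F_p$. Let $V_n$ be a vector space of dimension $n$ over $\F_p$ with a
nondegenerate inner product. A function $f:V_n\to\F_p$ is {\it bent} if its Fourier
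transform
\[ \widehat f(b)=\sum_{x\in V_n}\e^{f(x)-\langle b,x\rangle} \]
has absolute value $p^{n/2}$ everywhere. Put $\gamma_n=p^{n/2}$ if
$p^n\equiv1\bmod4$, and $\gamma_n=ip^{n/2}$ otherwise. By \cite[Property 8]{ksw},
a bent function satisfies
\[ \widehat f(b)=\gamma_nW_f(b),\qquad W_f(b)=\pm\e^{f^*(b)}, \]
for a function $f^*:V_n\to\F_p$, the {\it dual} of $f$. If the sign is the same for
all $b$, then $f$ is {\it weakly regular}. We write $\Omega=\{\pm\e^j:j\in\F_p\}$ and
$\Omega_+=\{\e^j:j\in\F_p\}$, and denote by $\mu_+$ and $\mu_-$ the uniform
distributions on $\Omega_+$ and $-\Omega_+$. The {\it spectrum} of $f$ is the vector
of multiplicities
\[ m_f(\omega)=|\{b\in V_n:W_f(b)=\omega\}|,\qquad\omega\in\Omega. \]
It does not depend on the inner product.

A function $W:V_n\to\Omega$ equals $W_f$ if and only if
\begin{equation}\label{inv}
\gamma_np^{-n}\sum_{b}W(b)\e^{\langle b,x\rangle}=\e^{f(x)}\quad\mbox{for all }x.
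\end{equation}
In particular
\begin{equation}\label{lin}
\sum_\omega m_f(\omega)=p^n,\qquad\sum_\omega m_f(\omega)\,\omega=\overline{\gamma_n}\,\e^{f(0)}.
\end{equation}
For weakly regular functions these equations leave no freedom. If $f(0)=0$ and $W_f$
has values in $\Omega_+$, they give $m_f=r_n$, where $r_n(-\e^j)=0$ and
\[ r_n(\e^j)=\left\{\begin{array}{l@{\quad:\quad}l}
p^{n-1}+(p\delta_{j,0}-1)p^{n/2-1}&n\mbox{ even},\\
p^{n-1}+\eta(-j)p^{(n-1)/2}&n\mbox{ odd}.\end{array}\right. \]

The first infinite class of non-weakly regular bent functions is due to
\c Ce\c smelio\u glu, McGuire and Meidl \cite{cmm}, who glued quadratic near-bent
functions with different signs. Their method was extended to plateaued functions in
\cite{cm} and to the generalized Maiorana--McFarland class in \cite{cmp1}. For recent
classes see \cite{ck,kp}. The functions of \cite{cmm} have a bent dual
(see \cite{cmp2}), and a bent dual is almost equidistributed. By (\ref{lin}),
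whenever $f^*$ is bent, $p^{-n}m_f$ therefore lies within $O(p^{-n/2})$ of the segment
from $\mu_+$ to $\mu_-$. Bent functions whose dual is not bent were constructed in
\cite{cmp3,wf}. We know of no earlier sequence of bent functions in growing dimension
for which $p^{-n}m_f$ stays away from this segment.

In this article we find the whole range of the spectrum. For $\mu\in\R^\Omega$ put
$\nu(j)=\mu(\e^j)+\mu(-\e^j)$. If $\mu=p^{-n}m_f$, then $\nu$ is the value distribution
of $f^*$. Let $\cP_n$ be the set of probability distributions $\mu$ on $\Omega$ with
the following two properties.
\begin{itemize}
\item[(A)] The difference $\mu(\e^j)-\mu(-\e^j)$ does not depend on $j$.
\item[(B)] There is a random function $g:\F_p^*\to\F_p$ such that, for all distinct
$s,t\in\F_p^*$ and all $j\in\F_p$,
\[ \Pr\left[\frac{g(s)-g(t)}{s-t}=j\right]=\frac1p+\eta(st)^n\left(\nu(j)-\frac1p\right). \]
\end{itemize}
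These conditions are linear in $\mu$ and in the law of $g$. Hence $\cP_n$ is a rational
polytope, and it depends on $n$ only through the parity. For even $n$ condition (B)
always holds: take $g(s)=js$, with $j$ distributed according to $\nu$. For odd $n$ it
implies $\nu(j)\le2/p$ for all $j$, and for $p=3$ it is equivalent to these
inequalities. Fig 1 shows the possible $\nu$ for $p=3$. They fill the triangle in even
dimension and the hexagon in odd dimension. The whole segment from $\mu_+$ to $\mu_-$
lies over the central point.

\setlength{\unitlength}{0.45mm}
\begin{center}
\begin{picture}(90,92)(0,-14)
\put(0,0){\line(1,0){90}}
\put(0,0){\line(3,5){45}}
\put(90,0){\line(-3,5){45}}
\put(30,0){\line(-3,5){15}}
\put(60,0){\line(3,5){15}}
\put(30,50){\line(1,0){30}}
\put(45,25){\circle*{3}}
\put(45,-10){\makebox(0,0){Fig 1, value distributions of the dual, $p=3$}}
\end{picture}
\end{center}

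Our main result, Theorem \ref{main}, says that $p^{-n}m_f$ is always within
$O(p^{-n/2})$ of $\cP_n$, and gives a converse with exact multiplicities. There is an
integer $C$, depending only on $p$, such that for large $n$ the vector
\[ r_n+p^n(\mu-\mu_+) \]
is the spectrum of a non-weakly regular bent function whenever $\mu\in\cP_n$ keeps a
fixed distance from the boundary and the entries of $p^n(\mu-\mu_+)$ are multiples of
$C$. Some congruence is necessary. We do not determine the least $C$, nor the exact
spectra close to the boundary.

Section \ref{sec2} contains two ways of glueing bent functions, together with their
effect on the spectrum. Section \ref{sec3} provides the main tool: any product of
Fourier transforms and diagonal matrices of character values can be carried out by a
single Fourier transform in more variables. In Section \ref{sec4} we use it to build
bent functions near any point of $\cP_n$. We also give a closed formula in even
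dimension, with examples. The main theorem is proved in Section \ref{sec5}.

\section{Obtaining bent functions from zero-sum families}\label{sec2}

On any finite field of characteristic $p$ we write $\Tr$ for the absolute trace and
$\psi(x)=\e^{\Tr(x)}$, and we use trace inner products. For $s\in\F_p^*$ let $\sigma_s$
be the automorphism of $\Q(\e)$ with $\sigma_s(\e)=\e^s$. The evaluation of quadratic
Gauss sums \cite[Theorem 5.15]{ln} shows that $\gamma_n\in\Z[\e]$, that
$\sigma_s(\gamma_n)=\eta(s)^n\gamma_n$, and that every quadratic Gauss sum over
$\F_{p^k}$ equals $\pm\gamma_k$.

We measure a spectrum against the weakly regular one. The {\it defect} of a bent
function $f$ on $V_n$ is the vector
\[ \Delta(f)(\omega)=m_f(\omega)-r_n(\e^{-f(0)}\omega). \]
By (\ref{lin}) it lies in the lattice
\[ \Lambda=\Big\{m\in\Z^\Omega:\sum_\omega m(\omega)=0,\ \sum_\omega m(\omega)\omega=0\Big\}, \]
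which has rank $p$. The affine space $\cA=\mu_++\R\Lambda$ consists of the real vectors
with sum $1$ that satisfy (A). For $Q=p^l$ we have
\begin{equation}\label{rn}
\gamma_{n+2l}=Q\gamma_n,\qquad r_{n+2l}=Qr_n+Q(Q-1)p^n\mu_+.
\end{equation}

Bent functions $f_1,\ldots,f_N$ on $V_n$, not necessarily distinct, form a
{\it zero-sum family} if $\sum_i\e^{f_i}=0$, or equivalently $\sum_iW_{f_i}=0$. The
values $f_i(0)$ are then equidistributed, so the {\it defect of the family} is
\begin{equation}\label{famdef}
\sum_i\Delta(f_i)=\sum_im_{f_i}-Np^n\mu_+.
\end{equation}
The first glueing is a variant of Dillon's spread construction \cite{d}.

\begin{theorem}\label{spread}
Let $Q$ be a power of $p$, let $(f_t)_{t\in\F_Q}$ be a zero-sum family on $V_n$, and
let $f_\infty$ be bent on $V_n$. Define $F$ on $V_n\times\F_Q^2$ by
$F(x,y_1,y_2)=f_{y_1/y_2}(x)$ for $y_2\ne0$, and $F(x,y_1,0)=f_\infty(x)$. Then $F$ is
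bent, and
\[ \Delta(F)=(Q-1)\sum_t\Delta(f_t)+Q\Delta(f_\infty). \]
\end{theorem}

\bproof We have
\[ \widehat F(b,c_1,c_2)=\sum_t\widehat{f_t}(b)\sum_{y_2\ne0}\psi(-y_2(c_1t+c_2))
+\widehat{f_\infty}(b)\sum_{y_1}\psi(-c_1y_1). \]
Since $\sum_t\widehat{f_t}=0$, this equals $Q\widehat{f_t}(b)$ with $t=-c_2/c_1$ if
$c_1\ne0$, and $Q\widehat{f_\infty}(b)$ if $c_1=0$. Thus $F$ is bent and
$m_F=(Q-1)\sum_tm_{f_t}+Qm_{f_\infty}$. Now use $F(0)=f_\infty(0)$, (\ref{rn}) and
(\ref{famdef}). \eproof

The second glueing is of the type used in \cite{cmm,cm}, but is performed on the
Fourier side. Let $q$ be a power of $p$. For $y\in\F_q$ put $y^\flat=y$ if $y\ne0$,
and $0^\flat=1$. A {\it $q$-pencil} is a family of bent functions on
$\F_q^d\times\F_q$ of the form
\[ f_a(x,y)=f_0(x,y)+\Tr(ay^\flat),\qquad a\in\F_q. \]
As $y^\flat$ is never zero, a pencil is a zero-sum family.

\begin{theorem}\label{glue}
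Let $Q\ge q$ be a power of $p$ and let $\lambda:\F_Q\to\F_q$ be $\F_p$-linear and onto.
For each $z\in\F_Q$ let $(f^{(z)}_a)_a$ be a $q$-pencil on $\F_q^d\times\F_q$ with
defect $\Delta^{(z)}$. Then there is a zero-sum family $(F_a)_{a\in\F_q}$ on
$\F_q^{d+1}\times\F_Q^2$ with
\[ W_{F_a}(b,z,z')=W_{f^{(z)}_{a+\lambda(zz')}}(b). \]
Its defect is $Q\sum_z\Delta^{(z)}$. Moreover $F_a(0)=f_a^{(0)}(0)$ and
\[ \Delta(F_a)=Q\Delta(f^{(0)}_a)+\frac Qq\sum_{z\ne0}\Delta^{(z)}. \]
\end{theorem}

\bproof We insert the proposed function into the left side of (\ref{inv}) at the point
$(x,y,u,u')$. There is $\alpha\in\F_Q^*$ with $\Tr(y^\flat\lambda(t))=\Tr(\alpha t)$
for all $t\in\F_Q$. Summation over $b$ leaves
\[ Q^{-1}\sum_{z,z'}\e^{f^{(z)}_a(x,y)}\psi(\alpha zz'+uz+u'z'). \]
Only $z=-u'/\alpha$ contributes, and the result lies in $\Omega_+$. So $F_a$ exists,
and clearly $\sum_aW_{F_a}=0$. For $z\ne0$ the value $\lambda(zz')$ is equidistributed,
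whence
\[ m_{F_a}=Qm_{f_a^{(0)}}+\frac Qq\sum_{z\ne0}\sum_{a'}m_{f^{(z)}_{a'}}. \]
The value $F_a(0)$ follows from (\ref{lin}), and the defects from (\ref{rn}) and
(\ref{famdef}). \eproof

\section{Products of Fourier transforms}\label{sec3}

Fix $q=p^k$. For a nontrivial additive character $\chi$ of $\F_q$ and a coordinate
space $V$ over $\F_q$, consider the unitary operators
\[ (\cF\varphi)(x)=|V|^{-1/2}\sum_{b\in V}\varphi(b)\chi(b\cdot x),\qquad
(D_h\varphi)(x)=\chi(h(x))\varphi(x) \]
on functions $\varphi:V\to\C$, where $h:V\to\F_q$ is arbitrary. A {\it word} on
$A=\F_q^r$ is a formal product
\[ U=\cF D_{h_l}\cdots\cF D_{h_1},\qquad l\ge1,\quad h_i:A\to\F_q. \]
It defines an operator $U_\chi$ for each $\chi$. Since $\cF^4=1$, the operators $D_h$
and the inverses of words are also given by words, simultaneously for all $\chi$.

\subsection{Replacing a word by one Fourier transform}

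In the next lemma a product of two variables is traded for a sum of two new ones. This
device is familiar from nonlocal computation \cite{vd}, and the resulting equations are
of the kind that define the graphs in \cite{lw}. Our use of it is akin to gate
teleportation, cf.\ \cite{gc,b}. Working with a partial Fourier transform is the point
of view of Agievich's bent rectangles \cite{a}.

\begin{lemma}\label{split}
Let $V,A$ be coordinate spaces over $\F_q$ and let $h:V\times A\to\F_q$. For some
$m\ge0$, with $\tilde V=V\times\F_q^m$ and $\tilde A=A\times\F_q^m$, there are a set
$E\subseteq\tilde V\times\tilde A$ and functions $h':\tilde V\to\F_q$,
$h'':\tilde A\to\F_q$ such that:
\begin{itemize}
\item[(i)] each fibre of $E$ over $\tilde V$ is the graph of an affine map
$A\to\F_q^m$, and each fibre over $\tilde A$ is the graph of an affine map $V\to\F_q^m$;
\item[(ii)] $h(x,a)=h'(x,x')+h''(a,a')$ for all $(x,x',a,a')\in E$.
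\end{itemize}
\end{lemma}

\bproof Write $h$ as a sum of monomials. Call the coordinates of $x$ left variables,
and those of $a$ right variables. As long as some monomial contains a left variable
$\xi$ and a right variable $\alpha$, introduce a new left variable $x_i'$ and a new
right variable $a_i'$, impose
\begin{equation}\label{E}
x_i'+a_i'=\xi\alpha,
\end{equation}
and replace one factor $\xi\alpha$ of that monomial by $x_i'+a_i'$. This replaces a
monomial by two of smaller degree, so the process terminates. At the end every
monomial involves only one side, which gives (ii) for the solution set $E$ of the
equations (\ref{E}). If all left variables are fixed, then (\ref{E}) expresses $a_i'$
as an affine function of $a$ and $a_1',\ldots,a_{i-1}'$. By induction $a'$ is an affine
function of $a$. The other half of (i) is symmetric. \eproof

\begin{theorem}\label{collapse}
Let $U$ be a word on $A=\F_q^r$, with $r$ even. For every sufficiently large even $d$
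there are maps $\tau,\tau':\F_q^d\to A$ and $\beta,\beta':\F_q^d\to\F_q$ such that
$\tau$ takes all values equally often, and
\begin{equation}\label{sim}
\cF\big[(v\circ\tau)\,\chi(\beta)\big]=\big((U_\chi v)\circ\tau'\big)\,\chi(\beta')
\end{equation}
for all nontrivial $\chi$ and all $v:A\to\C$.
\end{theorem}

\bproof It suffices to find one even $d$, because we can adjoin two variables $z,z'$
and add $zz'$ to $\beta$ and $-zz'$ to $\beta'$. We use induction on the length of $U$,
and require in addition that $A$ is a coordinate subspace of $V=\F_q^d$ with
\begin{equation}\label{equi}
\tau(x+a)=\tau(x)+a\qquad(x\in V,\ a\in A).
\end{equation}
This makes $\tau$ equidistributed. For $U=\cF$ take $V=A$, $\tau=\tau'={\rm id}$ and
$\beta=\beta'=0$. To pass from $U$ to $UD_h$, add $h\circ\tau$ to $\beta$. It remains to
pass from $U$ to $U\cF$.

Given $v$, put $u=\cF v$ and $K(x,a)=u(\tau(x+a))$. By (\ref{equi}), the inverse
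transform of $K$ in the variable $a$, evaluated at $e\in A$, is
\begin{equation}\label{row}
v(e)\,\chi(e\cdot\tau(x)).
\end{equation}
By (\ref{sim}), the transform of $K(x,a)\chi(\beta(x+a))$ in the variable $x$,
evaluated at $\xi\in V$, is
\begin{equation}\label{col}
(U_\chi u)(\tau'(\xi))\,\chi(\beta'(\xi)-a\cdot\xi).
\end{equation}
The two functions we have transformed differ by the factor $\chi(\beta(x+a))$. To
remove this difference, apply Lemma \ref{split} to $h(x,a)=\beta(x+a)$, and define a
function on $\tilde V\times\tilde A$ by the two equal expressions
\begin{eqnarray*}
\tilde K&=&q^{m/2}\,1_E\,K(x,a)\,\chi(h'(x,x'))\\
&=&q^{m/2}\,1_E\,K(x,a)\,\chi(\beta(x+a))\,\chi(-h''(a,a')).
\end{eqnarray*}
If $\tilde\varphi(a,a')$ equals $q^{m/2}\varphi(a)$ on an affine graph $a'=La+c$ and
vanishes elsewhere, then directly from the definition
\begin{equation}\label{graph}
(\cF^{\pm1}\tilde\varphi)(e,e')=\chi(\pm c\cdot e')\,(\cF^{\pm1}\varphi)(e+L^Te').
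\end{equation}
Let $a'=La+c$ be the fibre of $E$ over $(x,x')$. By the first expression for
$\tilde K$, (\ref{row}) and (\ref{graph}), the inverse transform of $\tilde K$ over
$\tilde A$ has the form
\[ (v\circ\tilde\tau)\,\chi(\tilde\beta),\qquad\tilde\tau(x,x',e,e')=e+L^Te', \]
with $\tilde\beta=\tilde\tau\cdot\tau(x)-c\cdot e'+h'(x,x')$. In the same way, the
second expression, (\ref{col}) and (\ref{graph}) show that the transform of $\tilde K$
over $\tilde V$ has the form
\[ \big((U_\chi\cF v)\circ\tilde\tau'\big)\,\chi(\tilde\beta'). \]
The four new maps depend neither on $v$ nor on $\chi$. The second of these partial
transforms is the full Fourier transform of the first, and this is (\ref{sim}) for
$U\cF$. Since $L$ depends only on $(x,x')$, condition (\ref{equi}) holds for
translations of $e$. The new dimension $d+r+2m$ is even. \eproof

\subsection{What words can do}

We now show that, after enough repetition, words can carry one system of vectors to
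another as soon as the second moments agree. Let $R=\Z[\e,1/p]$, and let $M$ be the
group of all functions $v:\F_q\to R$. For $a,y\in\F_q$ put
\[ \chi_y(a)=\psi(y^\flat a),\qquad(T_av)(y)=\chi_y(a)v(y). \]
Every $\chi_y$ is nontrivial, so $\sum_aT_a=0$. A {\it list} is a finite multiset of
elements of $M$. We write $X+Y$ for the union of two lists, and $NX$ for $N$ copies of
$X$. We write $X\sim Y$ if $Y$ arises from $X$ by a sequence of the following moves.
\begin{itemize}
\item[(I)] Replace one entry $v$ by $T_av$.
\item[(II)] For a function $h:\F_q\to\F_q$, replace $q$ entries $(v_x)_{x\in\F_q}$ by
\[ v_z'=q^{-1}\sum_{x,s\in\F_q}T_{h(s)+s(x-z)}v_x,\qquad z\in\F_q. \]
\end{itemize}
They are undone by the moves with $-a$ and $-h$, so $\sim$ is an equivalence relation.
Two cases of (II) will be needed. If $h(0)=a$ and $h$ vanishes elsewhere, then
\begin{equation}\label{avg}
v_z'=v_z+(T_a-1)\,q^{-1}\sum_xv_x.
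\end{equation}
If $h(s)=s^2/2$, then completing the square, and applying (I) before and after, gives
\begin{equation}\label{four}
v_z'=q^{-1}\Gamma\sum_xT_{xz}v_x,\qquad\Gamma=\sum_sT_{s^2/2}.
\end{equation}
The operator $\Gamma$ multiplies each coordinate by $\pm\gamma_k$, so $\Gamma^4=q^2$.

\begin{lemma}\label{word}
Let $A=\F_q^r$ with $r\ge2$, and let $X=(v_a)_{a\in A}\sim Y$. There are a word $U$ on
$A$ and an ordering $Y=(v'_a)_{a\in A}$ such that, for every $y\in\F_q$, the operator
$U_{\chi_y}$ sends $a\mapsto v_a(y)$ to $a\mapsto v'_a(y)$.
\end{lemma}

\bproof Move (I) is given by an operator $D_h$. For $h(a)=a_i^2/2$, the computation
behind (\ref{four}) shows that $D_h\cF^{-1}D_h\cF D_h$ is a scalar multiple of the
Fourier transform $\cF_i$ in the $i$-th coordinate alone. Hence
$\cF_i^{-1}D_h\cF_i$ is given by a word for every $h$. If $h$ is supported on one line
parallel to the $i$-th axis, this operator performs (II) on that line and fixes all
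other entries.

If $h$ is linear on the line, it translates that line. The supports of two such
translations along crossing lines meet in one point, so their commutator is a
$3$-cycle. These $3$-cycles generate a transitive group, which must therefore be the
alternating group on $A$. As $|A|\ge q+2$, any $q$ entries can be brought onto a line
in any order. So every move is given by a word. \eproof

Call a list {\it generating} if the elements $T_av$, with $v$ in the list and
$a\in\F_q$, span $M$ over $\Z[1/p]$.

\begin{lemma}\label{extract}
If $X$ is generating and $Z$ is any list, then $NX\sim Z+J$ for some $N\ge1$ and some
list $J$.
\end{lemma}

\bproof Let $S$ be the set of all entries of lists equivalent to multiples of $X$. By
taking unions, any finite multiset from $S$ occurs in one such list. So we must show
$S=M$. Clearly $T_aS\subseteq S$. Let $v,v'\in S$. Applying (\ref{four}) to
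$(v,\ldots,v)$ shows that $\Gamma v$ and $0$ lie in $S$. Applying it to
$(v,v',0,\ldots,0)$ gives $q^{-1}\Gamma(v+v')\in S$. Now $\Gamma^2(q^{-1}\Gamma)^2=1$
and $(q^{-1}\Gamma)^4=q^{-2}$, so $S$ is closed under addition and under division by
$q^2$. Finally $-v=\sum_{a\ne0}T_av\in S$. Since $X$ is generating, $S=M$. \eproof

For $y\in\F_q$ and $s\in\F_p^*$ put $\ell_{y,s}(v)=\sigma_s(v(y))$. These maps form a
basis of the complex vector space of additive maps $M\to\C$. They satisfy
$\overline{\ell_{y,s}}=\ell_{y,-s}$ and
$\ell_{y,s}\circ T_a=\psi(sy^\flat a)\ell_{y,s}$. The list $Z$ in the following proof
acts as a catalyst, an idea borrowed from quantum information \cite{jp}.

\begin{theorem}\label{moments}
Let $X,Y$ be generating lists of the same length. Suppose that
$\ell_{y,s}\overline{\ell_{y',t}}$ has the same mean over $X$ and over $Y$ whenever
$sy^\flat=t(y')^\flat$. Then $NX\sim NY$ for some $N\ge1$.
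\end{theorem}

\bproof Let $\Phi:M\to\Q$ be any function whose sum over a list is unchanged by all
moves. We claim that $\Phi$ has the same sum over $X$ and over $Y$.

Let $u\in M$, $a\in\F_q$ and $w=(T_a-1)u$, and put $\Phi_w(v)=\Phi(v+w)-\Phi(v)$. By
(\ref{avg}), $\sum_x\Phi_w(v_x)=0$ whenever $\sum_xv_x=qu$. Comparing the $q$-tuples
$(v,v',v'',0,\ldots,0)$ and $(v+v',0,v'',0,\ldots,0)$, where $v''=qu-v-v'$, we get
\[ \Phi_w(v+v')+\Phi_w(0)=\Phi_w(v)+\Phi_w(v'). \]
Thus $\Phi_w$ is a constant plus an additive map. The elements $w$ with this property
form a subgroup of $M$. It is all of $M$, since $w=\sum_a(T_a-1)(-w/q)$. Consequently
\[ B(v,w)=\Phi(v+w)-\Phi(v)-\Phi(w)+\Phi(0) \]
is symmetric and biadditive, and $\Phi(v)-\Phi(0)-B(v,v)/2$ is additive. So $\Phi$ is a
complex polynomial of degree at most $2$ in the $\ell_{y,s}$. By (I) it equals the
average of the functions $\Phi\circ T_a$. Averaging leaves only the constant term and
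the products named in the theorem, which proves the claim.

Regard lists as elements of the rational vector space with basis $M$. By the claim,
$Y-X$ lies in the span of the differences $O-I$, where a move turns the list $I$ into
the list $O$. Since moves are reversible, clearing denominators gives a finite sum
$N_0(Y-X)=\sum_i(O_i-I_i)$ with $N_0\ge1$. With $Z=\sum_iI_i$ we obtain
\[ N_0X+Z\sim N_0X+\sum_iO_i=N_0Y+Z. \]
By Lemma \ref{extract} there is a positive multiple $N_1$ of $N_0$ with $N_1X\sim Z+J$
and $N_1Y\sim Z+J'$. Repeating the last equivalence gives $N_1X+Z\sim N_1Y+Z$. Adding
$J$ to both sides yields $2N_1X\sim N_1X+N_1Y$, and adding $J'$ yields
$N_1X+N_1Y\sim2N_1Y$. \eproof

\section{Constructions of Bent Functions, Examples}\label{sec4}

The interior and the boundary of $\cP_n$ are always taken in $\cA$. The interior is not
empty. This is clear for even $n$. For odd $n$, let $a\in\F_p$ and $g(s)=as-x^2/s$,
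with $x$ uniform in $\F_p$. The quotient in (B) is $a+x^2/(st)$, so (B) holds for
\begin{equation}\label{paley}
\nu(j)=\frac{1+\eta(j-a)}p.
\end{equation}
Since Gauss sums do not vanish, the translates of $\eta$ span the functions on $\F_p$
with sum zero. So the $p$ distributions (\ref{paley}) are the vertices of a simplex of
dimension $p-1$ centred at the uniform one. It follows that the uniform distribution on
$\Omega$ is an interior point of $\cP_n$.

\begin{theorem}\label{pencil}
Let $q=p^k$. Let $\mu$ be either $\mu_+$, or an interior point of $\cP_k$ with
$q\mu\in\Z^\Omega$. For all sufficiently large even $d$ there is a $q$-pencil on
$\F_q^d\times\F_q$ with defect
\[ q^{d+2}\,\theta\,(\mu-\mu_+),\qquad\mbox{where }1-2/q\le\theta\le1. \]
\end{theorem}

\bproof For $w\in M$ put
\[ v_w(y)=q^{-1}\gamma_k\sum_{c\in\F_q}w(c)\psi(yc). \]
The map $w\mapsto v_w$ is an $R$-linear automorphism of $M$. Call $w$ {\it allowed} if
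it has values in $\Omega$ and either has sum zero or is constant. Put $w^a(c)=w(c-a)$ in
the first case and $w^a=\psi(a)w$ in the second. In both cases $w^a$ is allowed and
$v_{w^a}=T_av_w$. Call $v\in M$ {\it flat} if all its values lie in $\Omega_+$. We look
for a list of elements $v_w$, with $w$ allowed, which is equivalent to a list of flat
elements. If $\mu=\mu_+$, Steps 1 and 2 are omitted.

\medskip
{\it Step 1: two generating lists.} With probability $1-1/q$ let $w$ be uniform among
the functions taking each $\omega\in\Omega$ exactly $q\mu(\omega)$ times. These have sum
zero by (A). With probability $1/q$ let $w=1$. Let $X$ be a list with the distribution
of $v_w$.

Write $\mu$ as a proper rational convex combination of $\mu_+$ and another rational
point of $\cP_k$. For $\mu_+$, condition (B) holds with uniform $g$. Hence for $\mu$ it
holds with a law of $g$ whose probabilities are all rational and positive. For each
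$z_0$ in a set of representatives of $\F_q^*/\F_p^*$ take an independent copy of $g$,
and put
\[ v(z_0/s)=\e^{g(s)/s},\qquad s\in\F_p^*. \]
Let $v(0)$ be independent of these and uniform in $\Omega_+$. Let $Y$ be a list with the
distribution of $v$. We may take $X$ and $Y$ of equal length.

The elements $\e^j(1-\e)$ span $R$ over $\Z[1/p]$, because $1-\e$ is a unit of $R$. As
$Y$ contains every flat element, it is generating. All $\mu(\omega)$ are positive. So,
by interchanging two values, we see that the differences of the functions $w$ used for
$X$ include $\e^j(1-\e)(\delta_c-\delta_{c'})$ for all $j,c,c'$, where $\delta_c$ is the
indicator function of $c$. These span the functions with sum zero, which correspond to
the $v$ with $v(0)=0$. The elements $T_av_1=\psi(a)\gamma_k\delta_0$ span $R\delta_0$.
Thus $X$ is generating too.

\medskip
{\it Step 2: their moments agree.} Let $sy^\flat=t(y')^\flat$. If $y=y'=0$, then $s=t$,
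and $|\ell_{0,s}|^2$ has mean $1$ over both lists. If exactly one of $y,y'$ is zero,
then $\ell_{y,s}\overline{\ell_{y',t}}$ vanishes on $X$ and has mean zero over $Y$.
Otherwise $y=z/s$ and $y'=z/t$ with $z\ne0$. Put $\rho=\sum_j\nu(j)\e^{j(s-t)}$. We have
\[ \ell_{z/s,s}(v_w)=q^{-1}\eta(s)^k\gamma_k\sum_c\sigma_s(w(c))\psi(zc), \]
which vanishes for $w=1$. For the other $w$, the mean of
$\sigma_s(w(c))\overline{\sigma_t(w(c'))}$ is $\rho$ if $c=c'$. By symmetry and
$\sum_cw(c)=0$, it is $-\rho/(q-1)$ if $c\ne c'$. Since
$\sum_{c\ne c'}\psi(z(c-c'))=-q$, the mean of $\ell_{y,s}\overline{\ell_{y',t}}$ over
$X$ is
\[ \frac{q-1}q\cdot\frac{\eta(st)^k}q\left(q\rho+\frac{q\rho}{q-1}\right)=\eta(st)^k\rho. \]
On $Y$, write $z=uz_0$ with $u\in\F_p^*$. The same product equals
$\e^{u(g(s/u)-g(t/u))}$. Its mean is again $\eta(st)^k\rho$, trivially for $s=t$ and by
(B) for $s\ne t$. By Theorem \ref{moments}, $NX\sim NY$ for some $N$. We may assume
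$q^2\mid N$.

\medskip
{\it Step 3: adjusting the length.} For $y\in\F_q$ the function $w(c)=\psi(-yc)$ is
allowed, and $v_w=\gamma_k\delta_y$. Let $X_0$ consist of $q$ copies of each of these
$q$ elements. Fix $y$ and $\alpha\in\F_q^*$, apply $T_{\alpha x^2}$ to the $x$-th copy
of $\gamma_k\delta_y$, and then apply (\ref{four}) and (I). This gives $q$ copies of
$\pm\gamma_k\delta_y$, and either sign can be had by choosing $\alpha$ a square or a
nonsquare. Next apply (\ref{four}) to each of the $q$ tuples
$(\pm\gamma_k\delta_y)_{y\in\F_q}$. We obtain $v'_z(y)=\pm\chi_y(yz)$, and we choose
the earlier signs so that all these signs are $+$. Thus $X_0$, which has length $q^2$,
is equivalent to a list of flat elements.

For a large even $r$, form a list $(v_{w_e})_{e\in A}$, $A=\F_q^r$, from as many copies
of $NX$ as fit, and fill up with copies of $X_0$. We can ensure that the copies of $X$
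make up a fraction at least $1-1/q$. (For $\mu=\mu_+$ use only $X_0$.) This list is
equivalent to a list $(v'_e)_{e\in A}$ of flat elements.

\medskip
{\it Step 4: the pencil.} Take the word and the ordering from Lemma \ref{word}, and the
maps $\tau,\tau',\beta,\beta'$ from Theorem \ref{collapse}. For $a\in\F_q$ define
$W_a:\F_q^d\times\F_q\to\Omega$ by
\[ W_a(b,c)=(w_{\tau(b)})^{\beta(b)+a}(c), \]
where the superscript is the operation $w\mapsto w^a$ introduced above. Here
$n=k(d+1)$ and $\gamma_n=q^{d/2}\gamma_k$. With $\xi=x/y^\flat$, the left side of
(\ref{inv}) at $(x,y)$ is, by (\ref{sim}),
\[ q^{-d/2}\sum_bv_{w_{\tau(b)}}(y)\,\chi_y(\beta(b)+a+b\cdot\xi)
=v'_{\tau'(\xi)}(y)\,\chi_y(\beta'(\xi))\,\psi(ay^\flat). \]
This lies in $\Omega_+$. Hence $W_a=W_{f_a}$ for a $q$-pencil $(f_a)$. As $a$ and $c$
vary, $w^a(c)$ has distribution $\mu$ for the nonconstant $w$ used in $X$, and $\mu_+$
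for all other $w$ in our list. Since $\tau$ is equidistributed,
$\sum_am_{f_a}=q^{d+2}(\theta\mu+(1-\theta)\mu_+)$ with $(1-1/q)^2\le\theta\le1$. Now
apply (\ref{famdef}). \eproof

The dimensions produced by this proof are very large. In even dimension there is also a
closed formula, which does not rely on Section \ref{sec3} and is not needed for the main
theorem. Let $\eta_q$ be the quadratic character of $\F_q$. For a nondegenerate
quadratic form $B$ on $\F_q^{2e+2}$, identified with its symmetric matrix, put
$B^\vee(x)=-x^TB^{-1}x/4$. Diagonalizing and completing squares gives
\begin{equation}\label{gauss}
\sum_b\psi(B(b)+b\cdot x)=\eta_q((-1)^{e+1}\det B)\,q^{e+1}\psi(B^\vee(x)).
\end{equation}
Let $P\in\F_q[T]$ have degree at most $2e$ and no root in $\F_q$. Choose a quadratic
form $P_0$ with $P_0(1,T,\ldots,T^e)=P(T)$. In the variables
$b=(u_0,\ldots,u_e,v_0,\ldots,v_e)$ put
\[ S=\sum_{i=1}^ev_iu_{i-1},\qquad H=\sum_{i=0}^ev_iu_i,\qquad
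G=P_0(u)-v_0^2+\sum_{i=1}^ev_iu_i. \]

\begin{theorem}\label{explicit}
Let $h:\F_q\to\F_p$ be such that $w(t)=\eta_q(P(t))\e^{h(t)}$ has sum zero over $\F_q$.
Then
\[ f(x,y_1,y_2)=\left\{\begin{array}{l@{\quad:\quad}l}
h(y_1/y_2)+\Tr\big((y_2G-y_1S)^\vee(x)\big)&y_2\ne0,\\
\Tr\big((H-y_1S)^\vee(x)\big)&y_2=0\end{array}\right. \]
is a bent function on $\F_q^{2e+4}$, and
\[ W_f(b,c_1,c_2)=\left\{\begin{array}{l@{\quad:\quad}l}
w\big((G(b)-c_2)/(S(b)+c_1)\big)&S(b)+c_1\ne0,\\
\psi(H(b))&S(b)+c_1=0.\end{array}\right. \]
\end{theorem}

\bproof Take $u_i-tu_{i-1}$, $1\le i\le e$, as new variables. Then $H-tS$ is a sum of
$e+1$ hyperbolic planes. After a further shift of $v_1,\ldots,v_e$, the form $G-tS$ is
the sum of $e$ hyperbolic planes and $P(t)u_0^2-v_0^2$. Both forms are nondegenerate,
and their signs in (\ref{gauss}) are $1$ and $\eta_q(P(t))$. As the number of variables
is even, scalar multiples have the same signs. Therefore
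$\e^{f(x,y)}=q^{-e-1}\sum_bK(b,y)\psi(b\cdot x)$, where
$K=w(y_1/y_2)\psi(y_2G-y_1S)$ for $y_2\ne0$ and $K=\psi(H-y_1S)$ for $y_2=0$. With
$s_1=S(b)+c_1$ and $s_2=G(b)-c_2$ it follows that
\[ q^{-e-1}\widehat f(b,c_1,c_2)=\sum_tw(t)\sum_{y_2\ne0}\psi(y_2(s_2-ts_1))
+\psi(H(b))\sum_{y_1}\psi(-y_1s_1). \]
Since $w$ has sum zero, this is $qw(s_2/s_1)$ for $s_1\ne0$ and $q\psi(H(b))$ for
$s_1=0$. \eproof

{\it Example 1.} Let $P=T^p-T-\alpha$ with $\Tr(\alpha)\ne0$, and let $e=(p+1)/2$. Then
$P$ has no root in $\F_q$. The sum $\Sigma=\sum_t\eta_q(P(t))$ is divisible by $p$,
because $P(t+1)=P(t)$. By Weil's bound \cite[Theorem 5.41]{ln},
$|\Sigma|\le(p-1)\sqrt q$. Choose $|\Sigma|$ points at which $\eta_q(P(t))$ has the sign
of $\Sigma$. Let $h$ be equidistributed on these points and zero elsewhere. We obtain a
bent function in dimension $n=(p+5)k$ whose dual vanishes outside a fraction
$(|\Sigma|+1)/q\le p^{1-n/(2p+10)}$ of the space.

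\vspace{.5em}
{\it Example 2.} Let $q=9$, let $\iota\in\F_9$ satisfy $\iota^2=-1$, and take
$P=(1+\iota)(T^3-T+1)$ and $e=2$. Then $P(t)$ is a square for six values of $t$ and a
nonsquare for three. Let $h$ take the values $1$ and $2$ at two of the first six points,
and $0$ elsewhere. The resulting ternary bent function in dimension $16$ has
\[ m_f(1)=35\cdot3^{12}+2\cdot3^7,\qquad m_f(-1)=24\cdot3^{12}, \]
\[ m_f(\epsilon_3)=m_f(\epsilon_3^2)=11\cdot3^{12}-3^7. \]
It is not weakly regular, although only four of the six possible values occur.

\section{The Fourier Spectrum}\label{sec5}

\subsection{A necessary condition}

Condition (B) is Parseval's relation for the Galois conjugates of $\widehat f$.

\begin{lemma}\label{nec}
For every bent function $f$ on $V_n$, the value distribution $\nu$ of $f^*$ satisfies
{\rm(B)}.
\end{lemma}

\bproof Put $g_x(s)=sf(x/s)$. Then
$\sigma_s(\widehat f(b))=\sum_x\e^{g_x(s)-\langle b,x\rangle}$, and hence
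\[ \sum_x\e^{g_x(s)-g_x(t)}
=p^{-n}\sum_b\sigma_s(\widehat f(b))\overline{\sigma_t(\widehat f(b))}
=\eta(st)^n\sum_b\e^{(s-t)f^*(b)}. \]
Let $x$ be uniform, let $s\ne t$, and let $\pi(j)$ be the probability in (B) for
$g=g_x$. We have shown that $\sum_j(\pi(j)-\eta(st)^n\nu(j))\e^{j(s-t)}=0$. The
coefficients are rational, so they are all equal. Their sum is $1-\eta(st)^n$, which
gives (B). \eproof

\subsection{Bent functions with prescribed multiplicities}

Adding a constant to $f$ rotates its spectrum, so we may assume $f(0)=0$. Distances are
taken in the maximum norm.

\begin{theorem}\label{main}
For every odd prime $p$ there is a positive integer $C$ such that the following holds.
\begin{itemize}
\item[(i)] If $f$ is bent on $V_n$, $n\ge2$, and $f(0)=0$, then
\begin{equation}\label{spec}
m_f=r_n+p^n(\mu-\mu_+)
\end{equation}
for some $\mu\in\cA$ at distance at most $2p^{1-n/2}$ from $\cP_n$.
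\item[(ii)] Let $\delta>0$, and let $n$ be sufficiently large in terms of $p$ and
$\delta$. Let $\mu\in\cP_n$ have distance at least $\delta$ from the boundary, and
suppose that $p^n(\mu-\mu_+)\in C\Z^\Omega$. Then there is a non-weakly regular bent
function $f$ on $V_n$ with $f(0)=0$ whose spectrum is exactly $(\ref{spec})$.
\end{itemize}
\end{theorem}

\bproof (i) Take $\mu=\mu_++p^{-n}\Delta(f)\in\cA$. Let $e_j=p^{-n}r_n(\e^j)-1/p$, so
that $\sum_je_j=0$ and $|e_j|\le p^{-n/2}$. Put
$\tilde\mu(\pm\e^j)=\mu(\pm\e^j)+e_j/2$. Then $\tilde\mu\in\cA$, its entries differ from
those of $p^{-n}m_f$ by at most $p^{-n/2}/2$, and its $\nu$ is the value distribution of
$f^*$. Mix $\tilde\mu$ with the uniform distribution on $\Omega$, giving the latter the
weight $p^{1-n/2}$. The result is nonnegative, and by Lemma \ref{nec} and convexity it
lies in $\cP_n$. Its distance from $\mu$ is at most $p^{-n/2}/2+p^{1-n/2}$.

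\medskip
(ii) It suffices to find a modulus $C$ for each parity of $n$. We fix the parity and
write $\cP$ for $\cP_n$. Theorem \ref{pencil} will always be used with $k$ of this
parity, so that the dimensions of our pencils have this parity as well.

\medskip
{\it The modulus.} The points with $p$-power denominators are dense in $\cA$. Choose $p$
of them in the interior of $\cP$ whose differences from $\mu_+$ are linearly
independent. Applying Theorem \ref{pencil} to $\mu_+$ and to these points, we obtain,
for one $q$, $q$-pencils $(f^0_a),\ldots,(f^p_a)$ on a common space of some dimension
$n_0$. Their defects are $0,\Delta_1,\ldots,\Delta_p$, with linearly independent
$\Delta_i\in\Lambda$. Each $W_{f^0_a}$ has values in $\Omega_+$, so $\Delta(f^0_a)=0$.
Choose $C$ with
\begin{equation}\label{C}
C\Lambda\subseteq q\Z\Delta_1+\cdots+q\Z\Delta_p,
\end{equation}
and put $u_i=\Delta_i/(qp^{n_0})$. These choices depend only on $p$ and the parity.

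\medskip
{\it A first approximation.} By compactness it suffices to treat all $\mu$ in a
neighbourhood of a given interior point $\mu^*$. For small $\kappa>0$ the point
\[ \mu_++\frac{\mu^*-\mu_+-\kappa\sum_iu_i}{1-3p\kappa} \]
is interior. By Theorem \ref{pencil} we can approximate it arbitrarily well by
$\mu_++u'$, where $q'p^{n_1}u'$ is the defect of a $q'$-pencil in some dimension $n_1$,
and $q'\ge q$. With a good enough approximation, all $\mu$ near $\mu^*$ satisfy
\begin{equation}\label{approx}
\mu-\mu_+=(1-3p\kappa)u'+\sum_{i=1}^p\theta_iu_i,\qquad\kappa/2\le\theta_i\le2\kappa.
\end{equation}

\medskip
{\it Building blocks.} Write $p^n=p^{n_0}Q_1^2Q_2^2$ with $Q_1=p^{\lfloor\sqrt n\rfloor}$,
and let $p^{n'}=p^{n_0}Q_2^2$. Then $Q_1\to\infty$ and $Q_1/Q_2\to0$ as $n\to\infty$.
For large $n$ the following are available in dimension $n'$.
\begin{itemize}
\item[(a)] Zero-sum families of size $q$ with defect $Q_2x\Delta_i$, for every integer
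$0\le x\le Q_2$. Use Theorem \ref{glue} with the pencil $f^i$ for $x$ values of $z$, and
with $f^0$ for the others.
\item[(b)] Zero-sum families of size $q$ with defect $q(Q_2-1)y\Delta_i$, for every
integer $0\le y\le Q_2/q$. Apply Theorem \ref{spread} to $y$ copies of the pencil $f^i$
and $Q_2/q-y$ copies of $f^0$, with $f_\infty=f^0_0$. Adding the same $a\in\F_q$ to all
pencil indices gives $q$ bent functions with equal defect. They form a zero-sum family,
since at each point they run through the values of a pencil.
\item[(c)] Bent functions vanishing at $0$ with defect $(Q_2/q)\sum_iz_i\Delta_i$, for
all integers $z_i\ge0$ with $\sum_iz_i<Q_2$. Use Theorem \ref{glue} with $f^i$ for $z_i$
nonzero values of $z$ and with $f^0$ for all others, and choose $a$ with $f^0_a(0)=0$.
\item[(d)] A zero-sum family of size $q'$ with defect $\Delta'=q'p^{n'}u'$. Use Theorem
\ref{glue} with $Q=p^{(n'-n_1)/2}$ and the same $q'$-pencil for every $z$.
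\end{itemize}

{\it The exact spectrum.} Let $h$ be the largest multiple of $C$ with
$hq'\le(1-3p\kappa)Q_1$. By hypothesis $p^n(\mu-\mu_+)\in C\Lambda$. So (\ref{C}) and
(\ref{approx}) give
\[ p^n(\mu-\mu_+)-(Q_1-1)h\Delta'=\sum_iN_i\Delta_i,\qquad q\mid N_i,\quad
N_i=(\theta_i+o(1))\frac{Q_1^2Q_2^2}q, \]
uniformly in $\mu$. We solve
\begin{equation}\label{digits}
N_i=(Q_1-1)\big(Q_2x_i+q(Q_2-1)y_i\big)+\frac{Q_1Q_2}q\,z_i
\end{equation}
in integers. First choose $0\le z_i<Q_1-1$ such that $Q_1-1$ divides $N_i-Q_1Q_2z_i/q$.
The quotient is a multiple of $q$. Hence it is congruent to $q(Q_2-1)y_i$ modulo $Q_2$
for some $0\le y_i<Q_2/q$. This determines $x_i$, and
$x_i=(\theta_i+o(1))Q_1Q_2/q>0$.

Take $h$ copies of (d). For each $i$ add one family (b) with parameter $y_i$, and
$\lceil x_i/Q_2\rceil$ families (a) whose parameters add up to $x_i$. The number of
functions used is a multiple of $q$, and it is at most
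\[ \Big(1-3p\kappa+\sum_i\theta_i+o(1)\Big)Q_1<Q_1. \]
Fill up with families (a) of defect zero to get a zero-sum family of size $Q_1$. Since
$\sum_iz_i<pQ_1<Q_2$, we can take for $f_\infty$ the function (c) with parameters $z_i$.
Theorem \ref{spread} now gives a bent function $f$ on $V_n$ with $f(0)=0$, and by
(\ref{digits}) its defect is $p^n(\mu-\mu_+)$. This is (\ref{spec}). For large $n$ all
multiplicities are positive, so $f$ is not weakly regular. \eproof

\begin{corollary}\label{limit}
Let $n$ tend to infinity through one parity class. The limit points of sequences
$p^{-n}m_{f_n}$, with $f_n$ bent on $V_n$, are exactly the points of $\cP_n$. For every
interior point $\mu$ and all large $n$ in the class, there is a bent function with
\[ m_f=r_n+p^n(\mu-\mu_+)+O(1), \]
where the implied constant depends only on $p$.
\end{corollary}

\bproof Rounding $p^n(\mu-\mu_+)$ to the lattice $C\Lambda$ and applying Theorem
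\ref{main}(ii) gives the second assertion. The first follows from this and from Theorem
\ref{main}(i). Indeed $p^{-n}r_n\to\mu_+$, the polytope is the closure of its interior,
and it is invariant under rotation by $\e$ (replace $g(s)$ by $g(s)+s$). \eproof

\begin{remark}
Theorem \ref{main}(ii) is false with $C=1$. For $n\ge2$ the number $\widehat f(0)$ is
divisible by $p$, and reduction modulo $(1-\e)^2$ gives $\sum_xf(x)=0$. The proof of
Lemma \ref{nec}, with $s=1$ and $t=-1$, then shows that $\sum_bf^*(b)=0$ in $\F_p$. This
property is destroyed if we add to a spectrum the element of $\Lambda$ with entries $1$
at $\pm\e$, $-1$ at $\pm1$, and $0$ elsewhere.
\end{remark}

\subsection{The value distribution of the dual}

A bent dual takes each value on a fraction $1/p+O(p^{-n/2})$ of the space. We close by
determining how far an arbitrary dual can be from this.

\begin{corollary}
Let $\vartheta_n$ be the maximum of $p^{-n}|\{b:f^*(b)=j\}|$ over all bent functions $f$
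on $V_n$ and all $j\in\F_p$. Then $\vartheta_n\to1$ as $n\to\infty$ through even values.
For all odd $n$ we have $\vartheta_n\le2/p$, and $\vartheta_n\to2/p$ as $n\to\infty$
through odd values.
\end{corollary}

\bproof For even $n$ the uniform distribution on $\{1,-1\}$ lies in $\cP_n$. For odd $n$
the upper bound is Lemma \ref{nec} with $\eta(st)=-1$. It is attained in $\cP_n$ by
$\mu(\pm\e^j)=\nu(j)/2$, with $\nu$ as in (\ref{paley}). Both limits now follow from
Corollary \ref{limit}. \eproof

\end{document}
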